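\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\nm}[2]{\|#1\|_{#2}}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Rotating Navier-Stokes equations with fractional Laplacian]
{A short proof of global solvability for the rotating Navier-Stokes equations with fractional Laplacian on the torus}
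\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kishimoto and Yoneda proved that the Navier-Stokes equations on the cubic three-torus, with dissipation $\nu(-\Delta)^\al$ and $\frac34<\al\le1$, have global smooth solutions for large $H^1$ data when the rotation is fast. Their proof solves a resonant limit equation and compares the true solution with it. We give a short, self-contained proof that estimates the enstrophy of the true solution directly. Two symmetrizations display all the cancellations. Resonances need only be counted in terms of their largest frequency, so that the divisor bound and the Cauchy-Schwarz inequality suffice. The proof also lowers the required rotation speed from exponential to polynomial in the size of the data.
\end{abstract}

\keywords{Navier-Stokes equations, fast rotation, fractional dissipation, helical modes, divisor bound}

\maketitle

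\section{Introduction}

This paper concerns an incompressible fluid with fractional dissipation in a rotating frame:
\begin{equation}\label{NSC}
\begin{gathered}
\p_tu+(u\cdot\nabla)u+\Om\,e_3\times u+\nu(-\Delta)^\al u=-\nabla\Pi
\quad\text{in}\quad\T^3:=(\R/2\pi\Z)^3,\\
\nabla\cdot u=0,\qquad u|_{t=0}=u_0.
\end{gathered}
\end{equation}
The unknowns are the velocity $u$ and the pressure $\Pi$. The viscosity $\nu>0$ and the Coriolis parameter $\Om\in\R$ are constants, and $e_3=(0,0,1)$.

All velocity fields below are real-valued, divergence-free and mean-zero. The equation preserves these properties. Integrals over $\T^3$ are taken with respect to the normalized Lebesgue measure, and we equip $H^\sigma$ with the norm
\[
\nm{u}{\sigma}:=\Big(\sum_{k\in\Z^3\setminus\{0\}}|k|^{2\sigma}|\widehat u(k)|^2\Big)^{1/2},
\qquad \widehat u(k):=\int u\,e^{-ik\cdot x}.
\]
It increases with $\sigma$, and on mean-zero fields it is equivalent to the inhomogeneous norm. The letters $C,c$ denote positive constants which may change at each occurrence. They depend only on $\al$ and on any parameter shown as a subscript.

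Babin, Mahalov and Nicolaenko \cite{BMN1,BMN2} discovered that, for $\al=1$, fast rotation makes large periodic solutions global; see also \cite{CDGG}. As $|\Om|\to\infty$ only resonant interactions survive, and there are few enough of them for the limit equation to be globally solvable. Kishimoto and Yoneda \cite{KY} counted the resonances on $\T^3$ more accurately by means of the divisor bound, and thereby reached every $\al>\frac34$; see also \cite{K} for this method when $\al=1$. Cheng and Sakellaris \cite{CS} later replaced the limit equation, for $\al=1$, by one that retains near resonances. The common scheme is to solve an auxiliary equation first and then to treat \eqref{NSC} as a perturbation of it. Our purpose is to prove the theorem of \cite{KY} without an auxiliary equation.

We need only the following basic form of the local theory.

\begin{thm}\label{local}
Let $\nu>0$, $\al\in(\frac34,1]$, $\Om\in\R$ and $u_0\in H^1$. Then \eqref{NSC} has a unique maximal solution $u\in C([0,T^*);H^1)$. It belongs to $C^1((0,T^*);H^\infty)$. If $\nm{u(t)}1$ is bounded on $[0,T^*)$, then $T^*=\infty$.
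\end{thm}

The main theorem reads as follows.

\begin{thm}\label{main}
Let $\al\in(\frac34,1]$. There exist $C,\kappa>0$, depending only on $\al$, with the following property. Let $\nu,E>0$, and let $u_0\in H^1(\T^3)$ be real-valued, divergence-free and mean-zero, with $\nm{u_0}1\le E$. If
\begin{equation}\label{threshold}
|\Om|\ge\Om_0:=CE\Big(\frac E\nu\Big)^{\kappa},
\end{equation}
then \eqref{NSC} has a unique global solution $u\in C([0,\infty);H^1)\cap C((0,\infty);H^\infty)$, and
\begin{equation}\label{bound}
\nm{u(t)}1^2+\nu\int_0^t\nm{u(t')}{1+\al}^2\,dt'
\le CE^2\Big(1+\frac E\nu\Big)^{\frac{8}{4\al-3}},\qquad t>0.
\end{equation}
\end{thm}

\begin{rem}
Theorem~1.3 of \cite{KY} is this statement with an unspecified exponent in \eqref{bound} and with a threshold of the form $E\exp[C(E/\nu)^\kappa]$. Since $x\le e^x$, it is contained in Theorem~\ref{main}. The exponential in \cite{KY} comes from Gronwall's inequality for the difference between the true solution and the limit solution, a step which does not occur here.
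\end{rem}

We now fix the framework and describe the proof. The substitution $u(t,x)=\nu\tilde u(\nu t,x)$ replaces $(\nu,\Om,E)$ by $(1,\Om/\nu,E/\nu)$ and respects \eqref{threshold} and \eqref{bound}. Hence \emph{we take $\nu=1$ from now on}. We also set
\[
\de:=\tfrac12\big(\al-\tfrac34\big)>0,\qquad s:=\tfrac74+\de=1+\al-\de .
\]
With the Leray projection $\HP$, the equation becomes
\begin{equation}\label{proj}
\p_tu+(-\Delta)^\al u+\Om\,\HP(e_3\times u)=-\HP(u\cdot\nabla)u=\HP(u\times\curl u).
\end{equation}

For $k\ne0$, the map $z\mapsto ik\times z$ is Hermitian on $\{z\in\mathbb C^3\mid k\cdot z=0\}$, with eigenvalues $\pm|k|$. A \emph{mode} is a pair $p=(k,\la_p)$ with $k\in\Z^3\setminus\{0\}$ and $\la_p=\pm|k|$. Choose a corresponding unit eigenvector $h_p$ and put $\phi_p:=h_pe^{ik\cdot x}$. Every velocity field has an orthonormal expansion
\[
u=\sum_pa_p\phi_p,\qquad\curl\phi_p=\la_p\phi_p,\qquad\nm u\sigma^2=\sum_p|k|^{2\sigma}|a_p|^2 .
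\]
From $\curl(e_3\times\phi_p)=-\p_3\phi_p$ we get $\HP(e_3\times\phi_p)=-i(k_3/\la_p)\phi_p$. Thus \eqref{proj} says that
\begin{equation}\label{mode}
\dot a_p=i\Om\frac{k_3}{\la_p}a_p+g_p,\qquad
g_p:=-|k|^{2\al}a_p+\int(u\times\curl u)\cdot\phi_p^*,
\end{equation}
where $^*$ denotes complex conjugation.

A \emph{triad} is an ordered triple of modes $p=(k,\la_p)$, $q=(m,\la_q)$, $r=(n,\la_r)$ with $k+m+n=0$. We always use the letters in this way. The size and the phase of a triad are
\[
M:=\max\{|k|,|m|,|n|\},\qquad
\om:=\frac{k_3}{\la_p}+\frac{m_3}{\la_q}+\frac{n_3}{\la_r}.
\]
We call a triad
\begin{itemize}
\item \emph{resonant} if $\om=0$;
\item \emph{flat} if $k_3=m_3=n_3=0$;
\item \emph{active} if it is resonant and not flat, and $\la_p,\la_q,\la_r$ are pairwise distinct.
\end{itemize}
The set of active triads is denoted by $\cA$. For any set $\cS$ of triads we put
\[
\Sigma_\cS(u):=\sum_{(p,q,r)\in\cS}M^3|a_pa_qa_r| .
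\]
Finally, a \emph{non-resonant form} is a sum over triads
\[
\cN(u)=\sum_{\om\ne0}c_{pqr}\,a_pa_qa_r
\quad\text{with constant coefficients}\quad|c_{pqr}|\le2M^3 .
\]

Theorem~\ref{local} is proved in Section~\ref{sec:local}. In Section~\ref{sec:cancel} we show that the production of the enstrophy $\nm u1^2$ consists of a flat part, an active part and a non-resonant form. In Section~\ref{sec:apriori} the first two parts are absorbed by the dissipation. This rests on a count of the active triads, carried out in Section~\ref{sec:key}. In Section~\ref{sec:end} we show that non-resonant forms have small time integrals, and conclude by continuity. The only outside results used are Sobolev embeddings and the divisor bound (Lemma~\ref{divisor}).

Several ingredients are borrowed. The algebra of helical triads in Section~\ref{sec:cancel} goes back to Waleffe \cite{W1,W2}, and the cancellations it expresses are those of \cite{BMN1}. The rationality argument and the factorization \eqref{factor} are the central idea of \cite{KY}. The bound \eqref{small}, the frequency cutoff in Lemma~\ref{nonres} and the order in which the energies are estimated are also taken from there. Integration by parts in time is a standard device (see \cite{BIT}). It was applied directly to an energy identity by Wirosoetisno \cite{Wi} for flows on a rotating sphere. Li, Li and Sun \cite{LLS} recently used corrected energies to obtain a polynomial threshold for a different model, in which odd viscosity replaces the Coriolis force.

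Our contribution consists of two simplifications. First, the cancellations are applied to $u$ itself. This removes the limit equation, the difference estimate and the induction on time intervals in \cite{KY}. Second, we observe that it is enough to count resonances in terms of the largest frequency of the triad. The count in \cite{KY} is in terms of the smallest one. It is stronger, but it requires a three-case analysis, a study of lattice points on short arcs of hyperbolas and a bound for sums of two squares, and it is applied through a Littlewood-Paley decomposition. None of these is needed below.

\section{Proof of local solvability}\label{sec:local}

\begin{proof}[Proof of Theorem~\ref{local}]
This is the usual fixed point argument. By \eqref{mode}, the linear semigroup $S(t)$ multiplies $a_p$ by a number of modulus $e^{-t|k|^{2\al}}$. Hence $\nm{S(t)f}{\sigma+\theta}\le C_\theta t^{-\theta/(2\al)}\nm f\sigma$ for $\theta\ge0$. The embeddings $H^1\subset L^6$ and $L^{3/2}\subset H^{-1/2}$ show that multiplication is bounded from $H^1\times L^2$ to $H^{-1/2}$. Apply this to the functions with Fourier coefficients $|k|^{\sigma-1}|\widehat f(k)|$ and $|m|^\sigma|\widehat g(m)|$, and use $|k+m|\le2|k||m|$. We obtain
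\[
\nm{\HP(f\cdot\nabla)g}{\sigma-3/2}\le C_\sigma\nm f\sigma\nm g\sigma,\qquad\sigma\ge1 .
\]
Take $\theta=\frac32+\de$, which is less than $2\al$. It follows that
\[
B(f,g)(t):=\int_0^tS(t')\big[\HP(f\cdot\nabla)g\big](t-t')\,dt'
\]
maps $C([0,T];H^\sigma)^2$ into $C([0,T];H^{\sigma+\de})$ with norm at most $C_\sigma T^{1-\theta/(2\al)}$. Continuity in $t$ holds by dominated convergence.

For $\sigma=1$, the contraction principle solves $u=S(t)u_0-B(u,u)$ for a time depending only on $\al$ and an upper bound for $\nm{u_0}1$. The same estimate gives uniqueness in $C([0,T];H^1)$. This yields the maximal solution and the continuation criterion. If $u\in C((0,T^*);H^\sigma)$, then Duhamel's formula started at an arbitrary positive time shows that $u\in C((0,T^*);H^{\sigma+\de})$. By induction $u\in C((0,T^*);H^\infty)$, and by \eqref{proj} the same is true of $\p_tu$.
\end{proof}

\section{Cancellations in the nonlinear term}\label{sec:cancel}

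Let $\bar u:=\sum_{k_3=0}a_p\phi_p$ be the average of $u$ in $x_3$, and let $v:=(\bar u_1,\bar u_2,0)$ be its horizontal part. Both fields are divergence-free.

Note that for a resonant triad which is not flat,
\begin{equation}\label{equal}
n_3=0\quad\Longrightarrow\quad\la_p=\la_q .
\end{equation}
Indeed, in this case $k_3=-m_3\ne0$ and $0=\om=k_3(\la_p^{-1}-\la_q^{-1})$. By symmetry, every active triad satisfies $k_3m_3n_3\ne0$.

\begin{lem}\label{cancel}
There are non-resonant forms $\cN_1,\cN_2$ such that, for every smooth velocity field $u$,
\begin{align}
I_1&:=\int(u\times\curl u)\cdot(-\Delta v)=\cN_1(u),\label{I1}\\
I_2&:=\int(u\times\curl u)\cdot(-\Delta u)=\cN_2(u)+\cR(u),\label{I2}
\end{align}
where $|\cR(u)|\le C\nm v1\nm us^2+2\Sigma_\cA(u)$.
\end{lem}

\begin{proof}
Let $h_r'$ be $h_r$ with its third component replaced by zero. Expanding in modes gives the absolutely convergent sums over triads
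\[
I_1=\sum_{n_3=0}\la_q\la_r^2\det(h_p,h_q,h_r')\,a_pa_qa_r,\qquad
I_2=\sum\la_q\la_r^2\det(h_p,h_q,h_r)\,a_pa_qa_r .
\]
Average the first sum over the exchange of $p$ and $q$, and the second over all permutations of $p,q,r$. Since the determinant is alternating, Vandermonde's formula yields
\begin{align*}
I_1&=\frac12\sum_{n_3=0}(\la_q-\la_p)\la_r^2\det(h_p,h_q,h_r')\,a_pa_qa_r,\\
I_2&=\frac16\sum(\la_q-\la_p)(\la_r-\la_p)(\la_r-\la_q)\det(h_p,h_q,h_r)\,a_pa_qa_r .
\end{align*}
The determinants have modulus at most $1$, so every coefficient has modulus at most $2M^3$. Let $\cN_j$ be the part of $I_j$ with $\om\ne0$. The resonant triads which are not flat contribute nothing to $I_1$, by \eqref{equal}. They contribute to $I_2$ only when they are active, and this contribution is bounded by $2\Sigma_\cA(u)$.

The flat parts of $I_1$ and $I_2$ are obtained by replacing $u$ with $\bar u$. Since $\bar u\cdot\nabla=v\cdot\nabla$ on functions independent of $x_3$, they equal
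\[
\int(v\cdot\nabla)w\cdot\Delta w=-\int\sum_{i,j=1}^2\p_jv_i\;\p_iw\cdot\p_jw,
\]
with $w=v$ and $w=\bar u$, respectively. For $w=v$ the last integrand is $\operatorname{tr}(G^2G^{\mathsf T})$, where $G=(\p_jv_i)$ is a traceless $2\times2$ matrix. It vanishes because $G^2$ is a multiple of the identity. For $w=\bar u$, the embedding $H^{3/4}\subset L^4$ bounds the integral by $\nm v1\nm{\nabla\bar u}{L^4}^2\le C\nm v1\nm us^2$.
\end{proof}

\section{A priori estimate up to the non-resonant terms}\label{sec:apriori}

The active part is controlled by the following lemma, which is proved in the next section. Its point is that one factor is measured only in $L^2$.

\begin{lem}\label{key}
Every smooth velocity field satisfies $\Sigma_\cA(u)\le C\nm u0\nm us^2$.
\end{lem}

For a solution $u$ of \eqref{proj}, put
\[
X(t):=\nm{u(t)}1^2+\int_0^t\nm{u(t')}{1+\al}^2\,dt' .
\]

\begin{prop}\label{apriori}
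Let $u\in C^1([0,T];H^\infty)$ solve \eqref{proj}, with $\nm{u(0)}1\le E$. Suppose that
\begin{equation}\label{hyp}
\Big|\int_0^t\cN_j(u)\,dt'\Big|\le\frac{E^2}2,\qquad 0\le t\le T,\quad j=1,2 .
\end{equation}
Then $X(t)\le K^2:=C_0E^2(1+E^{1/\de})$ on $[0,T]$, where $C_0\ge1$ depends only on $\al$.
\end{prop}

\begin{proof}
We test \eqref{proj} with $u$, $-\Delta v$ and $-\Delta u$ in turn. The Coriolis term drops out each time: by \eqref{mode}, it changes no $|a_p|$ and does not act on $\bar u$. The first test gives
\begin{equation}\label{energy}
\nm{u(t)}0^2+2\int_0^t\nm u\al^2\,dt'\le E^2 .
\end{equation}
The map $u\mapsto v$ is an orthogonal projection commuting with $\Delta$. Thus the second test and \eqref{I1} give
\[
\frac d{dt}\nm v1^2+2\nm v{1+\al}^2=2\cN_1(u),
\]
so that $\nm{v(t)}1^2\le2E^2$ by \eqref{hyp}. The third test and \eqref{I2} give
\begin{equation}\label{enstrophy}
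\frac d{dt}\nm u1^2+2\nm u{1+\al}^2=2\cN_2(u)+2\cR(u).
\end{equation}
By Lemmas~\ref{cancel} and \ref{key}, interpolation and Young's inequality,
\begin{align*}
2|\cR(u)|\le C\big(\nm v1+\nm u0\big)\nm us^2
&\le CE\nm u\al^{2\de}\nm u{1+\al}^{2-2\de}\\
&\le\nm u{1+\al}^2+CE^{1/\de}\nm u\al^2 .
\end{align*}
Integrating \eqref{enstrophy} and using \eqref{hyp} and \eqref{energy}, we find $X(t)\le2E^2+CE^{2+1/\de}$.
\end{proof}

\section{The estimate on the active resonant part}\label{sec:key}

For a set $\cS$ of triads and a mode $r=(n,\la_r)$, let
\[
\cS(r):=\big\{(p,q)\;\big|\;(p,q,r)\in\cS,\ |k|\le|m|\le|n|\big\}.
\]
The next lemma reduces trilinear estimates to counting. It will be used again in Section~\ref{sec:end}.

\begin{lem}\label{CS}
Let $\cS$ be a set of triads invariant under permutations, and let $\theta\in\{0,1\}$ and $A>0$. If
\[
\sum_{(p,q)\in\cS(r)}|k|^{-2\theta}\le A^2|n|^{1+4\de}\qquad\text{for every mode }r,
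\]
then $\Sigma_\cS(u)\le CA\nm u\theta\nm us^2$.
\end{lem}

\begin{proof}
At the cost of a factor $6$, we sum only over $|k|\le|m|\le|n|$. Then $M=|n|\le2|m|$. Since $3=2s-\frac12-2\de$,
\[
M^3|a_pa_qa_r|\le2^s\Big(|k|^\theta|a_p|\,|m|^s|a_q|\Big)\Big(|k|^{-\theta}|n|^{-\frac12-2\de}\,|n|^s|a_r|\Big).
\]
Each pair $(p,q)$ belongs to at most two triads $(p,q,r)$, so the squares of the first bracket sum to at most $2\nm u\theta^2\nm us^2$. By hypothesis, the squares of the second sum to at most $A^2\nm us^2$. Now apply the Cauchy-Schwarz inequality.
\end{proof}

We recall the divisor bound.

\begin{lem}[{\cite[Theorem~315]{HW}}]\label{divisor}
For every $\e>0$, a nonzero integer $j$ has at most $C_\e|j|^\e$ divisors in $\Z$.
\end{lem}

\begin{lem}\label{count}
For every $\e>0$ and every mode $r=(n,\la_r)$, we have $\#\cA(r)\le C_\e|n|^{1+\e}$.
\end{lem}

\begin{proof}
Let $(p,q)\in\cA(r)$, and recall that $k_3m_3n_3\ne0$. There are at most $2|n|$ choices of $k_3$. We fix one, which also fixes $m_3$.

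Put $x:=\la_p\la_r$, $y:=\la_q\la_r$ and $D:=|n|^2$. Then $x^2,y^2\in\Z$, and the condition $\om=0$ reads
\[
\frac{k_3}x+\frac{n_3}D=-\frac{m_3}y .
\]
Squaring shows that $2k_3n_3/(xD)$ is rational. So $x$ is rational, and hence an integer. By symmetry $y$ is an integer as well. Clearing denominators, we get
\begin{equation}\label{factor}
(n_3x+k_3D)(n_3y+m_3D)=k_3m_3D^2 .
\end{equation}
The right-hand side is a fixed nonzero integer of modulus at most $|n|^6$. By Lemma~\ref{divisor} there are at most $C_\e|n|^\e$ choices of $(x,y)$, and thus of $(\la_p,\la_q)$.

Once these are fixed, $k^h:=(k_1,k_2)$ lies on the two circles
\[
|k^h|^2=\la_p^2-k_3^2,\qquad|k^h+n^h|^2=\la_q^2-m_3^2 .
\]
If $n^h\ne0$, they have at most two common points, and the lemma follows.

If $n^h=0$, then $\cA(r)$ is empty. Indeed, $k_3/\la_p$ and $m_3/\la_q$ would be nonzero numbers in $[-1,1]$ whose sum is $\pm1$. They would therefore have the same sign, and
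\[
1=\frac{|k_3|}{|k|}+\frac{|m_3|}{|m|}\ge\frac{|k_3|+|m_3|}{|n|}\ge\frac{|n_3|}{|n|}=1 .
\]
This forces $|k|=|m|=|n|$. Then two of $\la_p,\la_q,\la_r$ coincide, and the triad is not active.
\end{proof}

Lemma~\ref{key} follows from Lemma~\ref{count} with $\e=4\de$ and Lemma~\ref{CS} with $\theta=0$.

\section{Non-resonant estimate and conclusion}\label{sec:end}

It remains to verify \eqref{hyp} for fast rotation.

\begin{lem}\label{nonres}
Let $\Om\ne0$, and let $u\in C^1([0,T];H^\infty)$ solve \eqref{proj}, with $X(t)\le R^2$ on $[0,T]$. For every non-resonant form $\cN$, every $N>0$ and every $t\in[0,T]$,
\begin{equation}\label{average}
\Big|\int_0^t\cN(u)\,dt'\Big|\le C_1R^3\Big(N^{-2\de}+\frac{N^{23}(1+R)}{|\Om|}\Big),
\end{equation}
where $C_1$ depends only on $\al$. If $N\le1$, the second term can be omitted.
\end{lem}

\begin{proof}
By assumption,
\begin{equation}\label{cubic}
\int_0^t\nm u1^3\,dt'\le\int_0^t\nm u1\nm us^2\,dt'\le R^3 .
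\end{equation}

Let $\cS$ be the set of all triads with $M\ge N$. Then $\cS(r)$ is empty if $|n|<N$, and otherwise
\[
\sum_{(p,q)\in\cS(r)}|k|^{-2}\le4\sum_{0<|k|\le|n|}|k|^{-2}\le C|n|\le CN^{-4\de}|n|^{1+4\de}.
\]
By Lemma~\ref{CS} with $\theta=1$ and \eqref{cubic}, these triads contribute at most $CN^{-2\de}R^3$. If $N\le1$, there are no other triads.

Now fix a triad with $M<N$ and $\om\ne0$. The number
\[
\beta:=\la_p\la_q\la_r\,\om=k_3\la_q\la_r+m_3\la_p\la_r+n_3\la_p\la_q
\]
is a nonzero algebraic integer. Its conjugates arise by changing signs of $\la_p,\la_q,\la_r$, and changing all three signs has no effect. So it has at most four conjugates, itself included, each of modulus at most $3N^3$. Their product is a nonzero integer. Hence $|\beta|\ge(3N^3)^{-3}$, and
\begin{equation}\label{small}
|\om|\ge\tfrac1{27}N^{-12}.
\end{equation}
By \eqref{mode},
\[
i\Om\om\,a_pa_qa_r=\frac d{dt}(a_pa_qa_r)-g_pa_qa_r-a_pg_qa_r-a_pa_qg_r .
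\]
Here $|a_p|\le\nm u1\le R$ and $|g_p|\le N^2|a_p|+\nm u0\nm u1\le(N^2+R)\nm u1$, and likewise for $q$ and $r$. Integrating and using \eqref{cubic} and \eqref{small}, we obtain
\[
\Big|\int_0^ta_pa_qa_r\,dt'\Big|\le\frac{2R^3+3(N^2+R)R^3}{|\Om\om|}\le\frac{CN^{14}(1+R)R^3}{|\Om|}.
\]
There are at most $CN^6$ such triads, and their coefficients are bounded by $2N^3$. Summing over them gives the second term of \eqref{average}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first consider a solution $u\in C^1([0,T^*);H^\infty)$ with $\nm{u(0)}1\le E$. Let $K$ be as in Proposition~\ref{apriori}, put $R:=2K$, and define $N$ by
\[
N^{2\de}:=\frac{4C_1R^3}{E^2}=CE\big(1+E^{1/\de}\big)^{3/2}.
\]
The first term on the right of \eqref{average} is then $E^2/4$. If $N\le1$, there is no second term. If $N>1$, the second term is at most $E^2/4$ as soon as
\begin{equation}\label{need}
|\Om|\ge N^{23+2\de}(1+R).
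\end{equation}
But $N>1$ forces $E\ge c$, and hence $1+R\le CE^{1+\frac1{2\de}}$ and $N^{2\de}\le CE^{1+\frac3{2\de}}$. So \eqref{need} follows from $|\Om|\ge CE^{1+\kappa}$ for suitable $C,\kappa>0$ depending only on $\al$. This is \eqref{threshold} for $\nu=1$.

Under this condition, Lemma~\ref{nonres} and Proposition~\ref{apriori} show that, for every $T<T^*$,
\[
X\le4K^2\ \text{ on }[0,T]\quad\Longrightarrow\quad X\le K^2\ \text{ on }[0,T].
\]
Since $X$ is continuous and $X(0)\le K^2$, we conclude that $X\le K^2$ on $[0,T^*)$.

Finally, let $\nm{u_0}1\le E$, and let $u$ be the maximal solution given by Theorem~\ref{local}. For all small $\tau>0$, the solution $u(\tau+\cdot)$ is smooth and $\nm{u(\tau)}1\le2E$. We enlarge the constant in \eqref{threshold} by the factor $2^{1+\kappa}$ and apply the above with $2E$ in place of $E$. This gives
\[
\nm{u(t)}1^2+\int_\tau^t\nm{u(t')}{1+\al}^2\,dt'\le CE^2\big(1+E^{1/\de}\big),\qquad\tau\le t<T^* .
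\]
Therefore $T^*=\infty$. Letting $\tau\to0$ gives \eqref{bound}, because $1/\de=8/(4\al-3)$. Uniqueness and smoothness are part of Theorem~\ref{local}.
\end{proof}

\begin{rem}
As noted in \cite{KY}, the theorem extends to rectangular tori whose squared periods have rational ratios. The proof above covers this case too, with constants depending on the periods. After a dilation, the wave vectors form the lattice $\sqrt{b_1}\,\Z\times\sqrt{b_2}\,\Z\times\sqrt{b_3}\,\Z$ with positive integers $b_j$. Arithmetic enters only in Lemma~\ref{count} and in \eqref{small}. Both use only that every $\la_p^2$ is an integer and that the vertical components are integer multiples of one fixed number.
\end{rem}

\end{document}
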